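\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\CO}{{\cal O}}
\newcommand{\CL}{{\cal L}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{On the spectral curves of hyperbolic monopoles and the positivity of the discrete Nahm evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Murray and Singer integrated the discrete Nahm equations on smooth curves in $\IP_1\times\IP_1$, and conjectured a characterization of the spectral curves of hyperbolic monopoles of half-integral mass.

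We characterize the spectral curves of hyperbolic $SU_2$-monopoles for every charge and every real mass $p>0$, singular curves included. The conditions listed by Norbury and Rom\~ao turn out to be sufficient. Their vanishing condition, which involves an interval of line-bundles, can be replaced by the positivity of the discrete Nahm evolution up to time $\lceil p\rceil$. The original conjecture omits this positivity and is false in every charge greater than one.

\vspace{12pt}
\noindent AMS Classification scheme numbers 53C07, 53C28, 14H70, 39A12
\end{abstract}

\section{Introduction}

A theorem of Hitchin \cite{H83} says exactly which algebraic curves are the spectral curves of euclidean monopoles. This paper proves the corresponding theorem for hyperbolic three-space $H^3$, and relates it to the discrete Nahm (DN) equations of Braam and Austin \cite{BA}.

The main difficulty is to show that the fields built from a curve have no singularities. Hitchin does this with the Nahm transform, whose hyperbolic version is available only for half-integral mass. We argue on the curve itself. The straight line in its Jacobian along which the DN system moves determines, for each point of $H^3$, a path of Lagrangian subspaces of a fixed vector space. We show that this path is monotone and that its two ends are transverse. The length of the path need not be an integer.

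\subsection{Spectral curves}

Let $Q=\IP_1\times\IP_1$ have affine coordinates $(z,w)$ and real structure $\sigma(z,w)=(\bar w,\bar z)$. (The second coordinate in \cite{MS00} is $-1/w$.) The complement $Z$ of the anti-diagonal $\{w=\bar z\}$ is the space of oriented geodesics of $H^3$, the point $(z,w)$ being the geodesic with ends $\bar w$ and $z$. The geodesics through $x\in H^3$ form a rational curve $P_x$. Real powers of $L=\CO(1,-1)$ are defined on $Z$; see \S\ref{notation}.

A {\em curve} will mean an effective divisor of bidegree $(k,k)$, $k\geq1$. We call a curve $S$ {\em admissible} if it is $\sigma$-invariant and lies in $Z$. Its equation can then be written
$$
\psi(z,w)=v(z)^T\Psi\,v(w)=0,\qquad v(t)=(1,t,\ldots,t^k)^T,
$$
with $\Psi$ hermitian and $\psi(z,\bar z)>0$. We put
$$
\Theta=\{s\in\R: H^0(S,L^s(k-2,0))\neq0\}.
$$

A {\em monopole} of charge $k$ and mass $p>0$ is a smooth finite-energy solution $(A,\Phi)$ of the $SU_2$ Bogomolny equations on $H^3$ which decays to a reducible pair on the sphere at infinity, where $\Phi$ has eigenvalues $\pm ip$ and eigenbundles of degrees $\mp k$. We take the following two facts from \cite{At,MS96}.
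\begin{quote}
(T1) Smooth solutions on $H^3$ correspond to rank-two holomorphic bundles $E\to Z$ that are trivial on every $P_x$ and carry a symplectic form and a compatible antilinear lift $j$ of $\sigma$ with $j^2=-1$. The fibre at $x$ of the monopole bundle is $H^0(P_x,E)$. The fibre of $E$ at a geodesic is the space of solutions of the scattering equation along it.

(T2) For a monopole, the solutions decaying at one end or the other form sub-bundles $L^p(0,-k)$ and $L^{-p}(-k,0)$ of $E$, exchanged by $j$. They coincide along an admissible curve, the {\em spectral curve}.
\end{quote}
Our necessity proof uses the boundary conditions only through (T2) and the limit of $|\Phi|$. For the monopoles that we construct, we obtain convergent expansions at infinity (Proposition~\ref{asymp}) and check (T2) directly.

Murray and Singer \cite[Conjecture 1.5]{MS00} proposed that, when $2p$ is an integer, a curve $S$ is the spectral curve of a monopole of mass $p$ if and only if
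\begin{quote}
(o) $S\subset Z$; \quad (i) $S$ is reduced;

(ii) $S$ is real and $L^{2p+k}|_S$ is trivial;

(iii) $L^{p+1/2}(k-1,0)|_S$ admits a real structure;

(iv) none of the integers $1,\ldots,2p+1$ lies in $\Theta$.
\end{quote}

\subsection{The discrete Nahm evolution}
\label{dn}

Suppose that $\Psi$ is positive-definite. Let $N(t)$ be the $(k+1)\times k$ matrix whose $m$-th column has $t$ in row $m$, $-1$ in row $m+1$ and zeros elsewhere, so that $v(t)^TN(t)=0$. Put
$$
M_1(z,w)=N(w)^T\Psi^{-1}N(z).
$$
The coefficient of $zw$ is positive-definite. After a change of basis $M_1\mapsto g^*M_1g$ we therefore have, for $r=1$,
\begin{equation}\label{pencil}
M_r=(z-\beta_r)(w-\beta_r^*)+\Pi_r,\qquad \Pi_r=\Pi_r^*.
\end{equation}
Whenever $\Pi_r>0$, we define $M_{r+1}$ by (\ref{pencil}) and
\begin{equation}\label{DN}
\Pi_r=\gamma_r\gamma_r^*,\qquad \beta_r\gamma_r=\gamma_r\beta_{r+1},\qquad
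\Pi_{r+1}=\gamma_r^*\gamma_r+[\beta_{r+1}^*,\beta_{r+1}].
\end{equation}
These are the DN equations in the real form of \cite{BA}, and the choice of $\gamma_r$ is their gauge freedom. We say that the evolution is {\em defined up to time $n$} if $\Psi>0$ and $\Pi_1,\ldots,\Pi_{n-1}>0$. This amounts to finitely many algebraic inequalities on the coefficients of $\psi$.

\subsection{Statement of results}

\begin{theorem}\label{main}
Let $p>0$ be real and let $S$ be any curve of bidegree $(k,k)$. The following are equivalent.
\begin{quote}
(a) $S$ is the spectral curve of a monopole of charge $k$ and mass $p$.

(b) $S$ is admissible, $L^{2p+k}|_S$ is trivial, and $H^0(S,L^s(k-2,0))=0$ for all real $s$ with $0<s<2p+2$.

(c) $S$ is admissible, $L^{2p+k}|_S$ is trivial, and the DN evolution is defined up to time $\lceil p\rceil$.
\end{quote}
When they hold, conditions (i) and (iii) hold as well.
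\end{theorem}

Thus for $p\leq1$ the only non-singularity condition is $\Psi>0$. The time $\lceil p\rceil$ in (c) cannot be lowered (Example~\ref{axial}).

In \cite[Theorems 1.1, 1.2]{MS00} the complex DN system is integrated on a smooth curve, and the solution continues as long as certain {\em integral} points of a line in the Jacobian avoid the theta-divisor. For the real evolution above, the whole segment matters.

\begin{theorem}\label{life}
Let $S$ be admissible and reduced, and let $n\geq1$. The DN evolution is defined up to time $n$ if and only if $\Theta\cap(0,n+1]=\emptyset$. In that case the cokernel of $M_r:\CO(-1,-1)^k\to\CO^k$ is $L^r(k-1,0)|_S$ for $1\leq r\leq n$.
\end{theorem}

In particular, a monopole of charge $k\geq2$ and any mass $p$ gives a solution of (\ref{DN}) that is defined up to time $\lceil2p\rceil$ and no further. Indeed $0\in\Theta$, so $2p+2\in\Theta$ by Lemma~\ref{red}.

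\begin{theorem}\label{false}
Let $k\geq2$, and let $2p>2k-3$ be an integer such that $2p+k$ is not divisible by $3$. Then some curve satisfies (o)--(iv) but is not the spectral curve of a monopole of mass $p$.
\end{theorem}

The implication (b)$\Rightarrow$(a) is proved in \S\S\ref{forms}--\ref{infinity}, and its converse in \S\ref{vanish}. Theorem~\ref{life} and the equivalence with (c) are proved in \S\ref{motion}, and Theorem~\ref{false} in \S\ref{remarks}.

\subsection{Relation to earlier work}

Necessary conditions were already known. Condition (iv) was proved in \cite{MS00}. Murray, Norbury and Singer \cite{MNS} extended the vanishing theorem to arbitrary mass and showed that $\Psi>0$ for monopoles, and reducedness is recorded in \cite{BS}. Norbury and Rom\~ao \cite[\S2]{NR} formulated (b), stated that its sufficiency was expected but unproved, and computed curves satisfying it in charges two, three and four. We know of no later proof of sufficiency. The new statements here are (b)$\Rightarrow$(a), the criterion (c), and Theorems~\ref{life} and \ref{false}. We include a proof of (a)$\Rightarrow$(b) on the whole open interval, since it needs only a lemma that is required for Theorem~\ref{life} anyway.

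Several ideas are borrowed. The hermitian forms of \S\ref{forms} are modelled on Hitchin's \cite{H83}, and their relation to matrix pencils is familiar from the theory of determinantal representations \cite{V}. The argument of \S\ref{lines} replaces the positivity of Nahm's operator $\Delta^*\Delta$ by a Sturm comparison of Lagrangian paths, in the spirit of \cite{Ar}. The boundary behaviour of monopoles arising from spectral curves was studied by Hawksley \cite{Ha}. Proving vanishing theorems through the Penrose transform goes back to \cite{H80}, and to \cite{MNS} in the present setting.

\section{Line-bundles and hermitian forms}
\label{forms}

\subsection{Notation}
\label{notation}

We use half-space coordinates $x=(a,y)\in\C\times\R_{>0}$ on $H^3$. Any boundary point can be placed at infinity by the action of $SL_2(\C)$. Put
$$
\xi=z-a,\qquad \eta=w-\bar a,\qquad h=\xi\eta+y^2,\qquad \lambda=\xi/y.
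$$
Then $P_x=\{h=0\}$, and on $P_x$ we have $\lambda=-y/\eta$. The formula
$$
e_x=\frac{|\xi|^2+y^2}{y(\bar z-w)}
$$
defines a smooth nowhere-zero section of $L$ on $Z$. It is holomorphic in $w$, equals $\lambda$ on $P_x$, and satisfies
\begin{equation}\label{kappa}
\kappa:=\p_{\bar z}\log e_x=\frac{h}{(|\xi|^2+y^2)(w-\bar z)}.
\end{equation}
The ratio of two such sections is positive. Call a section of $L$ {\em positive} if it is a positive multiple of $e_x$. The bundle $L^s$ has a smooth frame $e^s$ for each positive $e$, with $(ce)^s=c^se^s$. If $m=\exp(-f)e$ is a local holomorphic frame of $L$, then $m^s=\exp(-sf)e^s$ is a holomorphic frame of $L^s$. In particular $\lambda^s$ trivializes $L^s$ on $P_x$.

The conjugation $\sigma u(z,w)=\overline{u(\bar w,\bar z)}$ takes sections of $\CO(m,n)$ to sections of $\CO(n,m)$. If $e$ is positive, so is $-1/\sigma e$, and $\sigma(e^s)=(-1/\sigma e)^{-s}$ defines a conjugation from $L^s$ to $L^{-s}$. On $P_x$ we have $\sigma(\lambda^s)=\lambda^{-s}$. On $L^s(m,n)$ we use the product of the two conjugations. Note that {\em they differ by a sign} under the identification $L^1=\CO(1,-1)$.

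From now on $S$ is admissible. It contains no generator of $Q$, since every generator meets the anti-diagonal, and $H^0(S,\CO)=\C$. Put
$$
\CL_s=L^s(k-1,0)|_S,\qquad V_s=H^0(S,\CL_s).
$$
The Euler characteristics of $\CL_s$ and $\CL_s(-1,0)$ are $k$ and $0$. Hence $\CL_s(-1,0)$ has no cohomology exactly when $s\notin\Theta$, and $\CL_s(0,-1)=\CL_{s+1}(-1,0)$ has none exactly when $s+1\notin\Theta$. The set $\Theta$ is closed by semicontinuity. Also $1\notin\Theta$, since $\CO(k-1,-1)$ and $\CO(-1,-k-1)$ have no cohomology on $Q$.

\begin{lemma}\label{red}
If $L^{2p+k}|_S$ is trivial, then $S$ is reduced and $\Theta$ is invariant under $s\mapsto2p+2-s$.
\end{lemma}

\pf Let $\varrho$ be a trivialization. The map $u\mapsto\varrho\,\sigma u$ takes sections of $L^s(k-2,0)$ to sections of $L^{2p+2-s}(k-2,0)$, which gives the symmetry.

Suppose that $2C\subset S$ with $C$ irreducible. In the affine chart $\varrho$ is a function defined modulo the square of the equation of $C$, whose branches differ by constant factors. So $(\p_z\log\varrho)\,dz$ is a well-defined meromorphic differential on the normalization of $C$. Near $w=\infty$, $\varrho$ is a power of $w$ times a unit, and the differential is regular. Near $z=\infty$, $\varrho$ is $z^{2p+k}$ times a unit. The residues therefore add up to $-(2p+k)\deg(z|_C)\neq0$, which is impossible. QED

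\subsection{The forms $G_s$}

For $u,u'\in V_s$, the product $u\,\sigma u'$ is a section of $\CO(k-1,k-1)$ on $S$. It extends to a unique polynomial $q(u,u')$ of that bidegree. Define hermitian forms on $V_s$ by
$$
G_s(z)(u,u')=\frac{q(u,u')(z,\bar z)}{\psi(z,\bar z)}.
$$
At $z=\infty$ we take the ratio of the leading coefficients.

Let $g$ be a section of $\CO(m,k-2)$ that is given locally near $S$, modulo $\psi$, and is smooth in $z$ and holomorphic in $w$. Put
$$
\Tr g\,(z)=\sum_{\psi(z,w)=0}\Res\frac{g\,dw}{\psi}.
$$
Writing this as a contour integral shows that it is a smooth section of $\CO(m-k)$ on the $z$-sphere and that $\Tr$ commutes with $\p_{\bar z}$. If $q$ is a polynomial in $w$ of degree less than $k$, the residue theorem gives
\begin{equation}\label{trace}
\Tr\frac{q}{w-\bar z}=-\frac{q(z,\bar z)}{\psi(z,\bar z)}.
\end{equation}

Given $x$ and a smooth family $u_s\in V_s$, let $\dot u=e_x^s\,\p_s(e_x^{-s}u_s)$. If locally $u_s=\tilde u_sm^s$ with $m=\exp(-f)e_x$, then $\dot u=(\p_s\tilde u_s-f\tilde u_s)m^s$. So $\dot u$ is holomorphic in $w$, and
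\begin{equation}\label{dot}
\p_{\bar z}\dot u=-\kappa u_s.
\end{equation}

\begin{proposition}\label{pos}
Suppose that $T>0$ and $\Theta\cap(0,T+1)=\emptyset$. Then the $V_s$, $0\leq s\leq T$, form a smooth vector bundle of rank $k$, and $G_s(z)$ is positive-definite for $0<s<T$ and all $z$.
\end{proposition}

\pf For $0\leq s\leq T$ at least one of $s$ and $s+1$ lies outside $\Theta$, so $H^1(S,\CL_s)=0$. As $L^s$ depends holomorphically on $s$, the first claim follows from Grauert's theorem.

Fix $a\in\C$, and let $D$ be the scheme of length $k$ cut out on $S$ by $z=a$. For $0<s<T$, restriction to $D$ is an isomorphism on $V_s$ because $s\notin\Theta$, and on $\sigma V_s$ because $s+1\notin\Theta$. By (\ref{trace}),
\begin{equation}\label{Gres}
G_s(a)(u,u')=-\Tr(u\,\sigma u'/\eta)(a).
\end{equation}
This is the residue pairing on $D$ multiplied by a unit, so it is non-degenerate. It is therefore enough to prove positivity for small $s>0$.

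The space $V_0$ consists of the polynomials $u(z)$ of degree less than $k$, and $G_0(a)(u,u)=|u(a)|^2/\psi(a,\bar a)$. This form is semi-definite, and its kernel consists of the products $\xi b(z)$ with $\deg b\leq k-2$. Take a family $u_s$ with $u_0=\xi b\neq0$. Since $u_0$ vanishes on $D$ and $\sigma u_0=\eta\,\sigma b$, equation (\ref{Gres}) gives
$$
\p_s|_{s=0}\,G_s(a)(u_s,u_s)=-F(a),\qquad F=\Tr(\dot u\,\sigma b).
$$
Here $F$ is a smooth section of $\CO(-1)$. By (\ref{kappa}), (\ref{trace}) and (\ref{dot}), we have $\p_{\bar z}F=\xi|b|^2/\psi(z,\bar z)$. The Cauchy--Pompeiu formula now gives
$$
-F(a)=\frac1\pi\int_\C\frac{|b(z)|^2}{\psi(z,\bar z)}\,dA>0.
$$
The derivative of $G_s(a)$ is thus positive on the kernel of $G_0(a)$, so $G_s(a)>0$ for small $s>0$. A change of chart deals with $a=\infty$. QED

\section{Triviality on the real lines}
\label{lines}

Given a trivialization $\varrho$ of $L^{2p}(k,-k)$ on $S$, define a rank-two bundle $E$ by
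\begin{equation}\label{E}
0\to E\to L^p(k,0)\oplus L^{-p}(0,k)\xrightarrow{(f,g)\mapsto f-\varrho g}L^p(k,0)|_S\to0.
\end{equation}
The product $\varrho\,\sigma\varrho$ is a non-zero real constant, which we scale to be $\varepsilon=\pm1$. The aim of this section is the following result.

\begin{proposition}\label{trivial}
If (b) holds, then $\varepsilon=-1$ and $E$ is trivial on every $P_x$.
\end{proposition}

Assume (b) and put $T=2p+1$, so that Proposition~\ref{pos} applies. Regard $\varrho$ as a section of $L^T(k-1,1-k)$; with this reading $\varrho\,\sigma\varrho=-\varepsilon$. Then $V_T$ consists of the sections $\varrho\,c(w)$ with $\deg c<k$, and
$$
G_T(z)(\varrho c,\varrho c)=-\varepsilon\,|c(\bar z)|^2/\psi(z,\bar z).
$$
By continuity $G_T\geq0$, so $\varepsilon=-1$. It follows that $u\mapsto\varrho\,\sigma u$ is a real structure on $\CL_{T/2}$, which is (iii). It also follows that
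$$
Q_s(u)=\frac1\pi\int_\C\frac{G_s(z)(u,u)}{|\xi|^2+y^2}\,dA
$$
is positive-definite on $V_s$ for all $s$ in the {\em closed} interval $[0,T]$.

\subsection{A path of Lagrangian subspaces}

Call $x$ {\em generic} if $(a,\infty)\notin S$. Such points are dense. For them $S\cap P_x$ is a scheme of length $2k$ in $\C^2$, on which $\lambda$ is a unit. Put
$$
H=H^0(S\cap P_x,\CO(k-1,0)),\qquad H^+=H^0(S\cap P_x,\CO(k,0)),
$$
and define a skew-hermitian form on $H$ by
$$
[v,v']=\sum_{S\cap P_x}\Res\frac{v\,\sigma v'}{\psi}\,\frac{d\xi}{\xi},
$$
the residues being taken on $P_x$. For $u\in V_s$, write $\hat u\in H$ for the restriction of $\lambda^{-s}u$, and let $\Lambda_s\subset H$ be the image of $V_s$. Then, for $u,u'\in V_s$,
\begin{equation}\label{iso}
[\hat u,\hat u']=0,\qquad [\lambda v,\lambda v']=-[v,v'].
\end{equation}
The first identity is the residue theorem for $q(u,u')\,d\xi/\xi\psi$. The second holds because $\lambda\,\sigma\lambda=-1$ for the function $\lambda$ on $P_x$.

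\begin{lemma}\label{mono}
For generic $x$ and any smooth family $u_s\in V_s$, we have $[\p_s\hat u_s,\hat u_s]=Q_s(u_s)$.
\end{lemma}

\pf Let $F=\Tr(\dot u\,\sigma u/h)$. Then $F\,dz$ is a $(1,0)$-form on the $z$-sphere, smooth away from the projection of $S\cap P_x$. Near a point of that projection, the sum of the residues in $w$ over the zeros of both $\psi$ and $h$ is smooth in $z$. Hence $F$ differs by a smooth function from
$$
-\frac{\dot u\,\sigma u}{\xi\psi}\Big|_{P_x},
$$
which is meromorphic because $e_x$ is holomorphic on $P_x$. The residues of these polar parts add up to $-[\p_s\hat u_s,\hat u_s]$. Away from the poles, (\ref{kappa}), (\ref{trace}) and (\ref{dot}) give
$$
\p_{\bar z}F=\frac{G_s(z)(u_s,u_s)}{|\xi|^2+y^2}.
$$
Stokes' theorem completes the proof. QED

\vspace{6pt}
Some $P_x$ may be components of $S$, so we extend these definitions to all $x$. Let $H$ and $H^+$ be the zeroth hypercohomology groups on $P_x$ of the complexes
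$$
\CO(-1,-k)\xrightarrow{\psi}\CO(k-1,0),\qquad \CO(0,-k)\xrightarrow{\psi}\CO(k,0),
$$
placed in degrees $-1$ and $0$. For generic $x$ nothing has changed. The space $H$ is an extension of $H^1(P_x,\CO(-k-1))$ by $H^0(P_x,\CO(k-1))$, and $H^+$ is an extension of $H^1(P_x,\CO(-k))$ by $H^0(P_x,\CO(k))$. So both form vector bundles of rank $2k$ over $H^3$.

The maps $u\mapsto\hat u$, and the multiplications $H\to H^+$ by the sections $1$ and $\lambda$ of $\CO(1,0)$, are defined and continuous for all $x$. So is $[\,,\,]$, which is the product followed by the connecting map into $H^1(P_x,\CO(-2))=\C$. By continuity, $\Lambda_s$ is isotropic for all $x$.

Twisting (\ref{E}) by $L^{-p}(-1,0)$ and restricting to $P_x$ gives
\begin{equation}\label{jump}
H^0(P_x,E(-1))\cong\Lambda_0\cap\Lambda_T.
\end{equation}

\subsection{Proof of Proposition~\ref{trivial}}

Let $0<s<T$. Since $s\notin\Theta$, the sequence $0\to\CL_s(-1,0)\to\CL_s^{\oplus 2}\to\CL_s(1,0)\to0$ gives
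$$
H^0(S,\CL_s(1,0))=1\cdot V_s\oplus\lambda V_s.
$$
Restriction from this space to $H^+$ lies in the long exact sequence of $h:\CL_s(0,-1)\to\CL_s(1,0)$. It is an isomorphism since $s+1\notin\Theta$. So each $v\in H$ determines unique $A_s,B_s\in V_s$ such that
\begin{equation}\label{split}
1\cdot v=1\cdot\hat A_s+\lambda\hat B_s\quad\mbox{in }H^+.
\end{equation}
They depend smoothly on $(s,x,v)$. Put $W(s)={\rm Re}\,[\hat A_s,v]$. We claim that
\begin{equation}\label{wronsk}
W'(s)=Q_s(A_s)+Q_s(B_s).
\end{equation}
By continuity we may assume that $x$ is generic. Then $v=\hat A+n$ with $n=\lambda\hat B$, and $\p_s\hat A=-\p_sn$. By (\ref{iso}) and Lemma~\ref{mono},
$$
\p_s[\hat A,v]=\p_s[\hat A,n]=-[\p_sn,n]-[\hat A,\p_s\hat A]=Q_s(B_s)+Q_s(A_s),
$$
as claimed.

Now let $x$ be arbitrary and $v\in\Lambda_0\cap\Lambda_T$. Choose a smooth family $u_s\in V_s$ with $\hat u_0=v$, and a metric on the bundle $(V_s)$ over $[0,T]$. By isotropy $W(s)={\rm Re}\,[\hat A_s,v-\hat u_s]$, so $|W(s)|\leq Cs\|A_s\|$. The forms $Q_s$ are uniformly positive, so (\ref{wronsk}) gives
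$$
W'\geq cW^2/s^2\qquad(c>0).
$$
Suppose that $W(s_0)<0$. Then on $(0,s_0]$ the function $-1/W$ is positive and has derivative at least $c/s^2$. This is impossible, since $s^{-2}$ is not integrable at $0$. Hence $W\geq0$ on $(0,T)$.

The same argument at the other end, using $v\in\Lambda_T$, gives $W\leq0$. So $W=0$, and (\ref{wronsk}) forces $A_s=B_s=0$. By (\ref{split}), $1\cdot v=0$ in $H^+$. But $v\in\Lambda_0=H^0(P_x,\CO(k-1))$, and $H^0(P_x,\CO(k))$ injects into $H^+$. Therefore $v=0$.

By (\ref{jump}), $E(-1)$ has no sections on $P_x$. As $E$ has degree zero there, it is trivial. QED

\section{The monopole near infinity}
\label{infinity}

In this section we assume only that $E$ is given by (\ref{E}), with $\varepsilon=-1$, and is trivial on every $P_x$. The formulae
\begin{equation}\label{j}
\{(f,g),(f',g')\}=\frac{f'g-fg'}{\psi},\qquad j(f,g)=(\sigma g,-\sigma f)
\end{equation}
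define a symplectic form and a compatible lift of $\sigma$ with $j^2=-1$. By (T1) we obtain a smooth $SU_2$ solution $(A,\Phi)$ on $H^3$, with hermitian metric $\langle e,e'\rangle=\{e,je'\}$. It remains to examine its boundary behaviour.

\subsection{A frame}
\label{frame}

Given a boundary point $a_0$, choose the half-space chart so that $a_0$ is finite and $(a_0,\infty)\notin S$. This is possible because $(a_0,\bar a_0)\notin S$. We call such a chart {\em adapted}. Put $\tau=y^2$ and $\mu=y^{2p}$. In this subsection and the next, $O(\tau)$ means $\tau$ times a real-analytic function of $(a,\tau,\mu)$ near $(a_0,0,0)$.

For $(a,\tau)$ near $(a_0,0)$, the scheme $S\cap P_x$ splits into two parts of length $k$. The {\em plus points} lie near $S\cap\{w=\bar a\}$ and have coordinate $\xi\neq0$. The {\em minus points} lie near $S\cap\{z=a\}$ and have coordinate $\eta\neq0$. Let $\psi_+(\xi)$ and $\psi_-(\eta)$ be their equations, of degree $k$, normalized by $\psi_\pm(0)=1$. The sections $\xi$ and $-1/\eta$ of $L$ are positive on $\{w=\bar a\}$ and $\{z=a\}$ respectively. This fixes the branches of their powers.

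A section of $E$ on $P_x$ is a pair $(\lambda^pf(\xi),\lambda^{-p}g(\eta))$, where $f$ and $g$ are polynomials of degree at most $k$ and
\begin{equation}\label{match}
\begin{array}{lll}
f=\mu R_+g&\mbox{at the plus points},&R_+=\varrho\,\xi^{-2p},\\
g=\mu R_-f&\mbox{at the minus points},&R_-=\varrho^{-1}(-\eta)^{-2p}.
\end{array}
\end{equation}
Let $K_+g$ be the polynomial of degree at most $k$ that vanishes at $\xi=0$ and interpolates $R_+g(-\tau/\xi)$ at the plus points. Define $K_-f$ similarly. The contour-integral formula for interpolation shows that $K_\pm$ are real-analytic in $(a,\tau)$. Conditions (\ref{match}) now read
$$
f=f(0)\psi_++\mu K_+g,\qquad g=g(0)\psi_-+\mu K_-f.
$$
At $\tau=0$, $K_+g$ depends only on $g(0)$ and $K_-f$ only on $f(0)$. So $K_+K_-$ and $K_-K_+$ are $O(\tau)$. Hence there is a unique solution with given $(f(0),g(0))$, and it is real-analytic in $(a,\tau,\mu)$.

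Let $e_1$ and $e_2$ be the solutions with $(f(0),g(0))=(1,0)$ and $(0,1)$. Their polynomials satisfy
\begin{equation}\label{fg}
f_1=\psi_++O(\tau),\quad g_1=\mu K_-f_1,\quad f_2=\mu K_+g_2,\quad g_2=\psi_-+O(\tau).
\end{equation}
By uniqueness $je_1=-e_2$, so $e_1$ and $e_2$ are orthogonal and have the same squared norm $\nu$. On $P_x$ we have $f_1\,\sigma f_1+g_1\,\sigma g_1=\nu\psi$. Comparing constant terms in the Laurent expansions in $\xi$ gives
\begin{equation}\label{norm}
\nu=\psi(a,\bar a)^{-1}+O(\tau).
\end{equation}

\subsection{Boundary conditions}

\begin{proposition}\label{asymp}
In the unitary frame $\nu^{-1/2}(e_1,e_2)$, the fields $\Phi$, $yA_y$ and $A_{\bar a}$ are real-analytic functions of $(a,y^2,y^{2p})$ up to the boundary, and
$$
\Phi=\pm\diag(ip,-ip)+O(y^2),\qquad yA_y=O(y^2),
$$
$$
A_{\bar a}=\tfrac12\,\p_{\bar a}\log\psi(a,\bar a)\,\diag(1,-1)+O(y^2+y^{2p}).
$$
The pair $(A,\Phi)$ is a monopole of charge $k$ and mass $p$, and its spectral curve is $S$.
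\end{proposition}

\pf Evaluate $e_1$ and $e_2$ at the vertical geodesic $(a,\infty)\notin S$, using the holomorphic frames $(-w)^{-p}$ and $(-w)^pw^k$ of the two summands in (\ref{E}). The values are the columns of
$$
Y=\begin{pmatrix}y^p&0\\ y^pc&y^{-p}d\end{pmatrix},
$$
where $\mu c$ and $d$ are the coefficients of $\eta^k$ in $g_1$ and $g_2$. By (\ref{fg}), $c$ and $d$ are independent of $\mu$ at $\tau=0$. There $d\,\psi(a,\bar a)$ is the coefficient of $w^k$ in $\psi(a,w)$, which is non-zero and holomorphic in $a$.

In a holomorphic frame of $E$ along $\{w=\infty\}$, the twistor correspondence makes $\nabla_{\bar a}$ equal to $\p_{\bar a}$ and the scattering operator $y\nabla_y\mp i\Phi$ equal to $y\p_y$. The sign is a matter of orientation. In the frame $(e_1,e_2)$ these operators therefore have the matrices
$$
Y^{-1}\p_{\bar a}Y=\begin{pmatrix}0&0\\ \mu\,\p_{\bar a}c/d&\p_{\bar a}\log d\end{pmatrix},\qquad
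Y^{-1}y\p_yY=\begin{pmatrix}p&0\\ \mu\,y\p_yc/d&-p+y\p_y\log d\end{pmatrix}.
$$
The $y\p_y$-derivatives of $c$, $d$ and $\nu$ are $O(\tau)$. Rescaling by (\ref{norm}) and taking hermitian and skew-hermitian parts gives the expansions.

In any adapted chart $g_1$ and $f_2$ are $O(\mu)$. The frames from two charts are therefore related by a matrix that is continuous up to the boundary and diagonal there. The limiting connection is reducible, with curvature $\pm\p\bar\p\log\psi(a,\bar a)$ on the two eigenbundles, so the charge is $k$. The hyperbolic norm of $\nabla\Phi$ is $O(y^2+y^{1+2p})$, so the energy is finite.

Finally consider the sub-bundle $\{f=0\}\cong L^{-p}(-k,0)$ of $E$, and a vector in it over a geodesic $\gamma=(a_0,w)$. By (\ref{j}), its symplectic product with $e_i$ is a constant multiple of the first component of $e_i$ at $\gamma$. This is $O(y^p)$ as $x$ tends to $a_0$ along $\gamma$. So the corresponding solution of the scattering equation decays at $a_0$. Every independent solution is unbounded there, because the symplectic product of two solutions is constant.

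Applying $j$, we see that $\{g=0\}\cong L^p(0,-k)$ consists of the solutions that decay at the other end. The map from either sub-bundle to the quotient of $E$ by the other is multiplication by $\psi$. So (T2) holds, with spectral curve $S$. QED

\vspace{6pt}
Propositions~\ref{trivial} and \ref{asymp} prove (b)$\Rightarrow$(a).

\section{Vanishing theorems}
\label{vanish}

Throughout this section $S$ is reduced, and $\Delta$ is the Laplacian of $H^3$, taken to be a negative operator.

\subsection{The Penrose transform and a maximum principle}

Restricting a class in $H^1(Z,E\otimes L^t(-1,-1))$ to the curves $P_x$ gives a section $\phi$ of the monopole bundle with
\begin{equation}\label{penrose}
\Delta_A\phi=\big((t\pm i\Phi)^2-1\big)\phi.
\end{equation}
This is the Penrose transform for the conformal Laplacian \cite{H80}, applied on $H^3\times\R$. It also holds with $E$ replaced by $\CO$ and $(A,\Phi)$ by zero.

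A section $\chi$ of $L^s(k-2,k)=L^{s-1}(k-1,k-1)$ on $S$ has a coboundary in $H^1(Z,L^{s-1}(-1,-1))$. Up to a constant its transform is, at generic $x$,
$$
I(\chi)=\sum_{S\cap P_x}\Res\frac{\chi\lambda^{-s}\,d\xi}{\psi},
$$
and it satisfies $\Delta I=-s(2-s)I$ on all of $H^3$. In an adapted chart, the plus and minus points contribute the two terms of
\begin{equation}\label{expand}
I(\chi)=y^s\big(\alpha_\chi(a)+O(y^2)\big)+y^{2-s}\big(\beta_\chi(a)+O(y^2)\big),
\end{equation}
where
$$
\alpha_\chi(a)=\sum_{S\cap\{w=\bar a\}}\Res\frac{\chi\,\xi^{-s}\,d\xi}{\psi},\qquad
\beta_\chi(a)=\sum_{S\cap\{z=a\}}\Res\frac{\chi\,(-\eta)^{s-2}\,d\eta}{\psi}.
$$

\begin{lemma}\label{inj}
If $s>0$ and $\alpha_\chi$ vanishes on an open set, then $\chi=0$. The same holds for $\beta_\chi$ if $s<2$.
\end{lemma}

\pf The function $\alpha_\chi$ is holomorphic in $a$ and $\bar a$ regarded as independent variables. Differentiating in $a$ shows that the sum of residues still vanishes when $\xi^{-s}$ is replaced by $\xi^{-s-n}$, for every $n\geq0$. The powers of $1/\xi$ span the functions on $S\cap\{w=\bar a\}$, so $\chi$ vanishes on this scheme. As $a$ ranges over an open set, these schemes sweep out an open subset of each component of $S$. The case of $\beta_\chi$ is symmetric. QED

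\begin{lemma}\label{max}
Let $0<\delta\leq1$. Let $U\geq0$ be a continuous function on $H^3$ which, where it is positive, is smooth and satisfies $\Delta U\geq-\delta(2-\delta)U$. Suppose that in an adapted chart at each boundary point the following holds.
\begin{quote}
If $\delta=1$, then $U=o(y)$.

If $\delta<1$, then $y^{-\delta}U$ has a continuous boundary value $U_0$, and $y^{-\delta}U\geq U_0(a)-o(y^{2-2\delta})$.
\end{quote}
Then $U=0$.
\end{lemma}

\pf Let $c$ be the hyperbolic cosine of the distance from a fixed point. Then
$$
(\Delta+t(2-t))\,c^{-t}=-t(t+1)\,c^{-t-2}.
$$
Put $b=c^{-\delta}-\epsilon c^{\delta-2}$, with $\epsilon=0$ if $\delta=1$ and $\epsilon>0$ small otherwise. Then $b>0$ and $(\Delta+\delta(2-\delta))b<0$. So $U/b$ has no positive maximum in the interior.

The ratio $U/b$ extends continuously to the closed ball. If $\delta=1$ it vanishes on the boundary. If $\delta<1$, then
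$$
y^{-\delta}b=b_0(a)\big(1-b_1(a)y^{2-2\delta}+O(y^2)\big),\qquad b_0,b_1>0.
$$
Just above a boundary point with $U_0>0$, the ratio therefore exceeds its boundary value. So there is no positive maximum on the boundary either. QED

\subsection{The spectral curve of a monopole}

We prove (a)$\Rightarrow$(b). By (T2), mapping $E$ to its quotients by the two sub-bundles presents it in the form (\ref{E}). In particular $L^{2p+k}|_S$ is trivial, and $S$ is reduced by Lemma~\ref{red}. Holomorphic functions on $Z$ are constant, so after rescaling the summands $j$ is given by (\ref{j}). Thus \S\ref{frame} applies. Since $|\Phi|^2$ is subharmonic, the eigenvalues of $i\Phi$ lie in $[-p,p]$.

By Lemma~\ref{red}, and because $1\notin\Theta$, it suffices to show that $u\in H^0(S,L^s(k-2,0))$ vanishes when $0<s\leq p+1$ and $s\neq1$. The coboundary of $u$ in (\ref{E}), twisted by $L^{s-p}(-2,0)$, lies in $H^1(Z,E\otimes L^t(-1,-1))$ with $t=s-p-1$. Let $\phi$ be its transform. The symplectic product of $\phi$ with a section $(\lambda^pf,\lambda^{-p}g)$ on $P_x$ is, up to a constant, $I(ug)$. Using (\ref{match}) at the minus points, we get
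$$
I(ug)=y^s\big(g(0)\alpha_u+O(y^2)\big)+y^{2p+2-s}\big(f(0)\beta'+O(y^2)\big)
$$
for the sections $e_1$ and $e_2$, with $\beta'$ bounded.

If $s>1$, then $|\phi|=O(y^s)=o(y)$, and (\ref{penrose}) gives $\Delta|\phi|\geq-|\phi|$. If $s<1$, the eigenvalues of $t\pm i\Phi$ have modulus at least $1-s$, so $\Delta|\phi|\geq-s(2-s)|\phi|$. In this case (\ref{norm}) and the inequality $p>0$ give
$$
y^{-s}|\phi|=\psi(a,\bar a)^{1/2}|\alpha_u|+o(y^{2-2s}).
$$
In both cases $\phi=0$ by Lemma~\ref{max}. Taking the section $e_2$, we find $\alpha_u=0$. So $u=0$ by Lemma~\ref{inj}. QED

\subsection{Between the integers}

The next result lets us pass from discrete to continuous time.

\begin{proposition}\label{interp}
Let $f_1,\ldots,f_m$ be sections of $\CL_r(1,0)$ that do not all vanish on any component of $S$. Suppose that
\begin{equation}\label{orth}
\sum_if_i(P)\,\sigma f_i(P')=0
\end{equation}
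whenever $P,P'\in S$ have the same $z$-coordinate. Then $\Theta\cap(r,r+2)\subset\{r+1\}$.
\end{proposition}

\pf Let $u\in H^0(S,\CL_{r+s}(-1,0))$, with $0<s<2$ and $s\neq1$. The products $\chi_i=u\,\sigma f_i$ are sections of $L^s(k-2,k)$. Let $\phi$, $\alpha$ and $\beta$ be the $\C^m$-valued functions with components $I(\chi_i)$, $\alpha_{\chi_i}$ and $\beta_{\chi_i}$. Then $\Delta|\phi|\geq-s(2-s)|\phi|$ where $\phi\neq0$.

For all but finitely many $a$, the generator $z=a$ meets $S$ in $k$ distinct points $P$. The residue formulae then take the form
$$
\overline{\alpha_i(a)}=\sum_Pc_Pf_i(P),\qquad \beta_i(a)=\sum_Pc'_P\,\sigma f_i(P),
$$
with coefficients independent of $i$. By (\ref{orth}) and continuity, $\alpha(a)$ is orthogonal to $\beta(a)$ for every $a$.

If $s<1$, it follows from (\ref{expand}) that $y^{-s}|\phi|$ has boundary value $|\alpha|$ and is at least $|\alpha|-O(y^2)$. Lemma~\ref{max} with $\delta=s$ gives $\phi=0$, and so $\alpha=0$. If $s>1$, the same argument with $\delta=2-s$ gives $\beta=0$. In either case all the $\chi_i$ vanish by Lemma~\ref{inj}, and so $u=0$. QED

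\section{DN evolution and the theta-divisor}
\label{motion}

Let $S$ be admissible and reduced. We write sections of $\CL_r$ in a row $u=(u_1,\ldots,u_k)$, with $\sigma u$ the corresponding column. Say that $u$ {\em represents} a matrix $M$ of bidegree $(1,1)$ if $\det M$ is a non-zero constant multiple of $\psi$ and
\begin{equation}\label{rep}
(\sigma u)\,u=\psi M^{-1}\quad\mbox{on }S.
\end{equation}
The right-hand side is a multiple of the adjugate of $M$, so it has bidegree $(k-1,k-1)$. Hence $M(a,\bar a)^{-1}$ is the Gram matrix of $G_r(a)$ on $u$. A change of basis $M\mapsto g^*Mg$ is matched by $u\mapsto u(g^*)^{-1}$.

\begin{lemma}\label{coker}
If $u$ represents $M$, then $uM=0$, the cokernel of $M$ is $\CL_r$, the entries of $u$ are a basis of $V_r$, and $r,r+1\notin\Theta$.
\end{lemma}

\pf At smooth points of $S$ the adjugate of $M$ is non-zero, and therefore so are $u$ and $\sigma u$. Multiplying (\ref{rep}) by $M$ gives $uM=0$. So $u$ induces a map from the cokernel of $M:\CO(-1,-1)^k\to\CO^k$ to $\CL_r$. The cokernel is a pure sheaf on $S$ of generic rank one, so this map is injective. Both sheaves have Euler characteristic $k$, so it is an isomorphism. The other claims follow from the cohomology of the resolution and of its twists by $\CO(-1,0)$ and $\CO(0,-1)$. QED

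\begin{lemma}\label{start}
If $\Psi$ is invertible, then $M_1$ is represented by sections of $\CL_1$. Moreover $M_1(a,\bar a)>0$ if and only if $\Psi>0$.
\end{lemma}

\pf Form the square matrices
$$
R=\begin{pmatrix}N(z)&\Psi v(w)\end{pmatrix},\qquad
R'=\begin{pmatrix}N(w)^T\\ v(z)^T\Psi\end{pmatrix}.
$$
Both have determinant $\pm\psi$, with the same sign, and $R'\Psi^{-1}R=\diag(M_1,\psi)$. On the anti-diagonal $R'=R^*$, which proves the last claim. Taking determinants and inverses gives $\det M_1=\psi/\det\Psi$ and
\begin{equation}\label{inv}
N(z)\,\psi M_1^{-1}N(w)^T=\psi\Psi-\Psi v(w)v(z)^T\Psi.
\end{equation}
Write $\psi=\sum_i\psi_i(z)w^i$, and on $S$ put
$$
u_m=\sum_{i<m}\psi_iw^{i-m}=-\sum_{i\geq m}\psi_iw^{i-m}\qquad(1\leq m\leq k).
$$
These are sections of $\CO(k,-1)=\CL_1$, and $uN(w)^T=v(z)^T\Psi$. Allowing for the sign noted in \S\ref{notation}, we have $N(z)\,\sigma u=-\Psi v(w)$. Since $N$ is injective, (\ref{rep}) follows from (\ref{inv}). QED

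\begin{lemma}\label{step}
Suppose that $M_r$ has the form (\ref{pencil}) and is represented by sections $u$ of $\CL_r$. Then $\Pi_r$ is the Gram matrix of $G_{r+1}(\infty)$ on $k$ independent elements of $V_{r+1}$. If $\Pi_r>0$, then $M_{r+1}$ is represented by sections of $\CL_{r+1}$.
\end{lemma}

\pf Write $X=w-\beta_r^*$ and $Y=z-\beta_r$, so that $M_r=YX+\Pi_r$, and put $u'=uY$. The relation $u'X=-u\Pi_r$ shows that $u'$ vanishes at $w=\infty$. So its entries are sections of $\CL_r(1,-1)=\CL_{r+1}$.

Suppose that $u'c=0$ for some $c\in\C^k$. Then $z\,uc=u\beta_rc$, so $uc$ is a section of $\CL_r(-1,0)$. By Lemma~\ref{coker}, $c=0$. Thus the entries of $u'$ are independent.

Allowing for the same sign as before, we have on $S$
$$
(\sigma u')\,u'=-X(\sigma u)\,uY=K,\qquad K:=\psi\,(1-XM_r^{-1}Y).
$$
The matrix $K$ is polynomial, and it equals $\psi\big(1-(1+Y^{-1}\Pi_rX^{-1})^{-1}\big)$. So it has bidegree $(k-1,k-1)$, and its leading coefficient is $\Pi_r$ times that of $\psi$. This proves the first claim.

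If $\Pi_r=\gamma_r\gamma_r^*>0$, then $K=\psi\,(1+X\Pi_r^{-1}Y)^{-1}$. By (\ref{DN}),
$$
\gamma_r^*(1+X\Pi_r^{-1}Y)\gamma_r=(w-\beta_{r+1}^*)(z-\beta_{r+1})+\gamma_r^*\gamma_r=M_{r+1}.
$$
It follows that $\det M_{r+1}=\det M_r$ and that $u'(\gamma_r^*)^{-1}$ represents $M_{r+1}$. QED

\vspace{6pt}
\noindent{\bf Proof of Theorem~\ref{life}}\ Suppose that the evolution is defined up to time $n$. By Lemmas~\ref{start} and \ref{step}, each of $M_1,\ldots,M_n$ is represented. Lemma~\ref{coker} identifies their cokernels and shows that $1,\ldots,n+1\notin\Theta$.

We now apply Proposition~\ref{interp} for $r=0,\ldots,n-1$. For $r=0$, take the $f_i$ to be the entries of $v(z)^T\Psi^{1/2}$. The sum in (\ref{orth}) is $\psi(z,w')$, where $P=(z,w)$ and $P'=(z',w')$, and it vanishes if $z=z'$. For $r\geq1$, take the entries of $u(z-\beta_r)$ and $u\gamma_r$, where $u$ represents $M_r$. The sum is $u(P)M_r(z,w')\,\sigma u(P')$, and it vanishes if $z=z'$ because $M_r\,\sigma u=0$. Hence $\Theta\cap(0,n+1]=\emptyset$.

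Conversely, suppose that $\Theta\cap(0,n+1]=\emptyset$. Since $\Theta$ is closed, Proposition~\ref{pos} gives $G_s>0$ for $0<s\leq n$. As observed in \cite{MNS}, $H^0(S,\CO(k,-2))$ is the kernel of
$$
\psi:H^1(Q,\CO(0,-k-2))\to H^1(Q,\CO(k,-2)),
$$
and this map has matrix $\Psi$. So $2\notin\Theta$ implies that $\Psi$ is invertible. Lemma~\ref{start} and the positivity of $G_1$ now give $\Psi>0$. Lemma~\ref{step} and the positivity of $G_{r+1}$ give $\Pi_r>0$ for $r<n$, by induction. QED

\vspace{6pt}
\noindent{\bf Proof of Theorem~\ref{main}}\ We have shown that (a) and (b) are equivalent and imply (i) and (iii). Under either (b) or (c), Lemma~\ref{red} shows that $S$ is reduced and that $\Theta$ is symmetric about $p+1$. Since
$$
p+1\leq\lceil p\rceil+1<2p+2,
$$
the set $\Theta$ misses $(0,2p+2)$ if and only if it misses $(0,\lceil p\rceil+1]$. So (b) and (c) are equivalent by Theorem~\ref{life}. QED

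\section{Concluding remarks}
\label{remarks}

Curves with axial symmetry show that the conditions in Theorem~\ref{main} cannot be weakened in the obvious ways.

\begin{example}\label{axial}
Let $k\geq2$ and $0<(k-1)\varphi<\pi$, and put $\theta_i=(k+1-2i)\varphi$ for $i=1,\ldots,k$. Let $S_\varphi$ be the union of the curves
$$
C_i=\{zw+\exp(\sqrt{-1}\,\theta_i)=0\}.
$$
It is admissible and reduced, and its components meet only at $(\infty,0)$ and $(0,\infty)$. Near these points $L^s$ has the frames $z^s$ and $(-w)^{-s}$ respectively. Write $\omega_i^s=\exp(\sqrt{-1}\,s\theta_i)$. On $C_i$ the definitions of \S\ref{notation} give
\begin{equation}\label{glue}
z^s=\omega_i^s(-w)^{-s},\qquad z^s\,\sigma(z^s)=\omega_i^s.
\end{equation}
So $z^s$ extends to a trivialization of $L^s$ on $S_\varphi$ whenever $s\varphi\in\pi\Z$.

To compute $\Theta$, decompose the sections of $L^s(k-2,0)$ under the action $(z,w)\mapsto(tz,w/t)$. A weight vector equals $c_iz^{s+m}$ on $C_i$, for some $0\leq m\leq k-2$. At each $k$-fold point it must be the restriction of a homogeneous polynomial in the local coordinates. At $(\infty,0)$ this says that $(c_i)$ is a combination of the vectors $(\omega_i^n)$ with $0\leq n\leq k-2-m$. At $(0,\infty)$, by (\ref{glue}), it says that $(c_i)$ is a combination of the vectors $(\omega_i^{-s-n})$ with $0\leq n\leq m$.

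The $\theta_i$ are in arithmetic progression, so these $k$ vectors have a Vandermonde determinant. It vanishes exactly when two of the exponents differ by a multiple of $\pi/\varphi$, and this cannot happen within either list. Hence
\begin{equation}\label{theta}
\Theta=\{s:(s+n)\varphi\in\pi\Z\mbox{ for some integer }0\leq n\leq k-2\}.
\end{equation}

For $\varphi=\pi/(2p+k)$, condition (b) holds and we recover the axially symmetric monopoles of \cite{MNS}. For $k=2$ and $\varphi=\pi/(p+1)$, the bundle $L^{2p+2}$ is trivial and $\Theta=(p+1)\Z$. Then (b) fails, although for $p>1$ the evolution is defined up to time $\lceil p\rceil-1$. So the time in (c) is optimal.
\end{example}

\noindent{\bf Proof of Theorem~\ref{false}}\ Put $\ell=2p+k$ and $\varphi=3\pi/\ell$. The hypothesis $2p>2k-3$ says that $(k-1)\varphi<\pi$. So $S_\varphi$ satisfies (o), (i) and (ii).

Regard $\varrho=z^{2p+1}\cdot z^{k-1}$ as a trivialization of $L^{2p+1}(k-1,1-k)$. By (\ref{glue}),
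$$
\varrho\,\sigma\varrho=(-1)^{k-1}\omega_i^{\ell}=1.
$$
So $u\mapsto\varrho\,\sigma u$ is a real structure on $L^{p+1/2}(k-1,0)$, which gives (iii).

For integers $1\leq r\leq2p+1$ and $0\leq n\leq k-2$, the sum $r+n$ lies strictly between $0$ and $\ell$. Since $\ell$ is prime to $3$, we have $3(r+n)/\ell\notin\Z$. So (iv) holds by (\ref{theta}).

On the other hand $\ell/3$ lies in $\Theta\cap(0,2p+2)$. By Theorem~\ref{main}, $S_\varphi$ is not the spectral curve of a monopole of mass $p$. QED

\vspace{6pt}
Requiring smoothness does not rescue the conjecture. Take one of the smooth curves of \cite[\S3]{NR} that satisfy (b) with $k=2$ and mass $1/6$. It has genus one, so $\Theta$ is the group of those $s$ for which $L^s$ is trivial, namely $\frac73\Z$. Cubing a trivialization of $L^{7/3}$ preserves the sign of $\varrho\,\sigma\varrho$. So the curve satisfies (o)--(iv) with $p=5/2$, but it fails (b) for this mass.

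Two matters are left open. When $2p$ is not an integer, condition (c) is algebraic only in part, since the triviality of $L^{2p+k}|_S$ remains a transcendental constraint. Also, for such $p$ we recover the fields from the matrices $(\beta_r,\gamma_r)$ by way of the curve. We have not found a direct formula of ADHM type.

\end{document}
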